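# The planted matching problem near its recovery threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the planted matching problem, a perfect matching is hidden in a randomly weighted bipartite graph. We determine the limit of the optimal reconstruction error for general weight distributions, confirming the cavity prediction of Semerjian, Sicuro and Zdeborová. We then show that at distance $\varepsilon$ from the recovery threshold this error is of order $\varepsilon^{-3/2}\exp(-\pi\sigma/(2\sqrt\varepsilon))$, with $\sigma$ explicit, and we identify the constant in front for non-lattice weights. Without weights, the order is $\varepsilon^2$. For exponential weights we also prove the predicted asymptotic for the maximum likelihood estimator. The underlying heuristic parallels the barrier picture of Maillard for branching Brownian motion with selection.

**Keywords.** Planted matching, infinite-order phase transition, branching random walk, selection, travelling wave, cavity method.

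## 1 Introduction

Let $M^*$ be a uniformly chosen perfect matching of the complete bipartite graph $K_{n,n}$. Given $M^*$, the edges carry independent observations, of law $P_n$ on $M^*$ and of law $Q_n$ elsewhere, where $P_n\ll Q_n$. The task is to recover $M^*$. The *error* of an estimator $\widehat M$, which may be any set of edges, is $\mathbf E|\widehat M\triangle M^*|/n$.

Define the *weight* $\ell_e$ of an edge as $n^{-1}dP_n/dQ_n$ evaluated at its observation. The posterior probability of a perfect matching is proportional to the product of its weights. If $p_e$ is the posterior probability that $e\in M^*$, the optimal error is
$$\mathcal E_n=\frac1n\,\mathbf E\sum_e\min(p_e,1-p_e).$$
Let $\rho_n$ be the law of the weight of a planted edge. We assume throughout:

**(H)** $\rho_n$ converges weakly to a probability measure $\rho$ on $(0,\infty)$.

Let $\ell$ have law $\rho$ and set
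$$b=\mathbf E[\ell^{-1/2}]\in(0,\infty].\tag{1.1}$$
There are two standard examples.

- *The sparse model.* Planted edges carry a mark of law $P$. Every other edge is present with probability $d/n$, and then carries a mark of law $Q\gg P$. Here $\ell=d^{-1}dP/dQ$ and $b=\sqrt d\int\sqrt{dP\,dQ}$.
- *The exponential model.* The laws $P_n$ and $Q_n$ are exponential with rates $\lambda$ and $1/n$. Here $\rho$ is uniform on $(0,\lambda)$ and $b=2/\sqrt\lambda$.

The problem was introduced by Chertkov et al. [6] as a model of particle tracking. Moharrami, Moore and Xu [11] studied the maximum likelihood estimator in the exponential model. They proved that its error vanishes for $\lambda\ge4$, and for $\lambda<4$ they expressed it through a system of differential equations. Semerjian, Sicuro and Zdeborová [12] used the cavity method and a link with branching random walks to predict the optimal error and a transition of infinite order at $b=1$. A formal expansion of the equations of [11] led them to a maximum likelihood error of order $(4-\lambda)^{-3/2}e^{-2\pi/\sqrt{4-\lambda}}$.

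Ding, Wu, Xu and Yang [7] proved that the threshold is $b=1$. For the exponential model they also showed that the optimal error is $\exp(-\Theta(1/\sqrt{4-\lambda}))$, without matching constants in the exponent. To our knowledge, the limit of $\mathcal E_n$, its sharp asymptotic and the order of the transition for other weights have remained open.

Our first result identifies the limit. Consider the following equation for the law of a random variable $S\in[0,\infty)$:
$$\mathbf E[Sf(S)]=\mathbf E\big[f(S'+\ell/S);\,S>0\big]\quad\text{for all measurable }f\ge0.\tag{1.2}$$
Here $S'$ is a copy of $S$, and $S,S',\ell$ are independent.

**Theorem 1.1.** *Equation (1.2) has a non-zero solution if and only if $b>1$, and then exactly one. Let $S=S(\rho)$ be this solution, with $S=0$ if $b\le1$. Then the posterior probability of a uniformly chosen planted edge converges in law to $\ell/(\ell+SS')$, and*
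$$\mathcal E_n\longrightarrow\mathcal E(\rho):=\mathbf E\big[\min(1,SS'/\ell)\big].$$

We now approach the threshold. Fix a positive random variable $\ell_c$ with $\mathbf E[\ell_c^{-1/2}]=1$ and $\mathbf E[\ell_c^{-s}]<\infty$ for some $s>1/2$. Let $\rho^\varepsilon$ be the law of $\ell_c/(1+\varepsilon)$, so that $b^2=1+\varepsilon$. This amounts to varying $d$ in the sparse model or $\lambda$ in the exponential model. In both, the moment condition holds automatically. Set
$$\mu=\mathbf E[\ell_c^{-1/2}\log\ell_c],\qquad\sigma^2=\mathbf E[\ell_c^{-1/2}(\log\ell_c-\mu)^2].$$

Let $\ell_c'$ be an independent copy of $\ell_c$. We call $\ell_c$ *non-lattice* if $\log(\ell_c/\ell_c')$ is not concentrated on any set $h\mathbf Z$. In that case (see Section 4.1) the travelling wave equation
$$\psi(x)=\mathbf E\Big[\ell_c^{-1}\big(1-e^{-\psi(x\ell_c/\ell_c')}\big)\Big],\qquad x>0,\tag{1.3}$$
has a positive non-decreasing solution with $\psi(0+)=0$, unique up to dilation of $x$. With $N(v)=v-1+e^{-v}$, put
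$$I(s)=\int_0^\infty N(\psi(x))\,x^{-s-1}\,dx,\qquad K=I(\tfrac12)^2\exp\big(-I'(\tfrac12)/I(\tfrac12)\big).\tag{1.4}$$
The constant $K\in(0,\infty)$ is invariant under dilation. We write $\gamma$ for Euler's constant.

**Theorem 1.2.** *The following holds as $\varepsilon\downarrow0$.*

1. *If $\ell_c$ is not constant, then $\mathcal E(\rho^\varepsilon)\asymp\varepsilon^{-3/2}\exp(-\pi\sigma/(2\sqrt\varepsilon))$.*
2. *If $\ell_c$ is non-lattice, then*
$$\mathcal E(\rho^\varepsilon)\sim\frac{2K}{\sigma}\,e^{\gamma-2+\mu/2}\;\varepsilon^{-3/2}\exp\Big(-\frac{\pi\sigma}{2\sqrt\varepsilon}\Big).$$
3. *If $\ell_c$ is constant, as in the sparse model without marks, then $\mathcal E(\rho^\varepsilon)\asymp\varepsilon^2$.*

**Theorem 1.3.** *In the exponential model, let $\mathcal E(\lambda)$ and $\mathcal E^{\rm ML}(\lambda)$ be the limits of the optimal error and of the maximum likelihood error. As $\lambda\uparrow4$,*
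$$\mathcal E^{\rm ML}(\lambda)\sim\frac{4\pi K}{e^2}\,(4-\lambda)^{-3/2}e^{-2\pi/\sqrt{4-\lambda}}\qquad\text{and}\qquad\frac{\mathcal E^{\rm ML}(\lambda)}{\mathcal E(\lambda)}\to\frac\pi4e^{1-\gamma}\approx1.199.$$

### 1.1 Heuristics and overview of the proofs

The alternating paths leaving a vertex form a branching random walk, which is critical at $b=1$. The variable $S$ is their total weight, and it satisfies the cavity equation of [12],
$$S\overset{d}{=}\sum_i\frac{\ell_i}{\ell_i'}\cdot\frac{S_i}{1+S_iS_i'/\ell_i'}.$$
Equation (1.2) combines this with the symmetry coming from Bayes' rule. The denominator expresses that two paths cannot share a vertex. We view it as a selection mechanism.

In his study of branching Brownian motion with selection of the $N$ right-most particles, Maillard [9, Chapter 2] replaces selection by absorption at a barrier. Building on [5] and [2], he measures the population with the weight $e^x\sin(\pi x/a)$ on an interval of length $a$, and places the barrier so that the weighted population stays constant. The boundary is described by a variable whose Laplace transform is the critical travelling wave. The outcome is the relation $N\asymp a^{-3}e^a$.

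A similar heuristic picture applies here. If the typical size of $S$ is $e^{-a}$, then selection acts when $S$ reaches $e^a$. Hence $\log S$ lives in the interval $(-a,a)$, where its density should be of order $ae^{-(a+x)/2}\cos(\pi x/2a)$. We measure it with the weight $e^{x/2}\cos(tx)$. Stationarity of this quantity fixes $a$ up to $o(1)$, the constant term being supplied by the wave (1.3). An error occurs when $SS'$ is of order one, which has probability of order $a^3e^{-a}$. The error thus plays the role of $1/N$.

Section 2 treats the cavity equation. In Section 3 we compare the posterior with a measure on partial matchings and prove Theorem 1.1. Sections 4 and 5 contain the proofs of Theorems 1.2 and 1.3.

### 1.2 Notation

A prime on a random variable denotes an independent copy. The letters $c,C$ stand for positive constants which may change from line to line. We set $\Lambda(d\ell)=\ell^{-1}\rho(d\ell)$ and $H(v)=v/(1+v)$, with $H(\infty)=1$. On $(0,\infty)$, the weight of an unplanted edge has law $(n\ell)^{-1}\rho_n(d\ell)$. In particular, its mean is $1/n$.

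## 2 The cavity equation

### 2.1 Definitions

To a random variable $S\ge0$ we associate
$$B=\frac{S}{\ell'+SS'},\qquad g(x)=-\log\mathbf E[e^{-xS}].$$
Let $(\ell_i)_{i\ge1}$ be a Poisson process of intensity $\Lambda$, marked with independent copies $B_i$ of $B$. For $z\ge0$, the *cavity equation* is
$$S\overset d=z+\sum_{i\ge1}\ell_iB_i,\qquad\text{that is,}\qquad g(x)=zx+\mathbf E\big[\ell^{-1}(1-e^{-x\ell B})\big].\tag{C$_z$}$$
We only consider solutions of finite mean. They satisfy $\mathbf ES=z+\mathbf EB$.

**Lemma 2.1.** *A solution of (1.2) solves $(\mathrm C_0)$. It satisfies $\mathbf ES=\mathbf P(S>0)$ and, for $f\ge0$,*
$$\mathbf E[f(B);B>0]=\mathbf E[Sf(1/S);S>0].\tag{2.1}$$

*Proof.* Taking $f=1$ in (1.2) gives the mean, and (2.1) follows from $1/B=S'+\ell'/S$. Taking $f(s)=e^{-xs}$ gives $g'(x)=\mathbf E[e^{-x\ell/S};S>0]$. Hence $g(x)=\mathbf E[\ell^{-1}S(1-e^{-x\ell/S})]$, which is $(\mathrm C_0)$ by (2.1). ∎

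A solution of $(\mathrm C_z)$ defines a *star*. It has an edge $0$ of weight $\ell_0\sim\rho$, and edges $i\ge1$ of weights $\ell_i$. The incoming messages are the independent variables $u_0=1/S_0\in(0,\infty]$, where $S_0$ is a copy of $S$, and $u_i=B_i\in[0,\infty)$. The outgoing messages are
$$u_e^*=\Big(z+\sum_{f\ne e}\ell_fu_f\Big)^{-1}.$$
By $(\mathrm C_z)$, the message $u_0^*$ is a copy of $u_0$ independent of $(\ell_0,u_0)$. By Mecke's formula, the same holds for a typical edge $i\ge1$. This yields the mass transport identity
$$\mathbf E\sum_eh(\ell_e,u_e,u_e^*)=\mathbf E\sum_eh(\ell_e,u_e^*,u_e),\qquad h\ge0.\tag{2.2}$$
The same argument applies to pairs of messages, provided that the recursion preserves their joint law.

### 2.2 Uniqueness

**Lemma 2.2.** *Equation $(\mathrm C_0)$ has at most one non-zero solution, and none if $b\le1$.*

*Proof.* If $b$ is finite, a non-zero solution satisfies $\mathbf E\sqrt S\le b\,\mathbf E\sqrt B<b^2\,\mathbf E\sqrt S$. Hence $b>1$.

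Let $S,\tilde S$ be non-zero solutions. Applying the recursion to both coordinates with the same weights defines a continuous map of the compact convex set of their couplings into itself. We take a fixed point, which exists by the Schauder–Tychonoff theorem. The probabilities that $S$, $\tilde S$ and $S+\tilde S$ are positive all solve $r=1-e^{-|\Lambda|r}$, which has only one positive root. Therefore $\{S>0\}=\{\tilde S>0\}$ almost surely.

Fix $k>0$ and apply (2.2) to
$$h_e=H\big(\ell_e\min(u_e,k\tilde u_e)\max(u_e^*,\tilde u_e^*/k)\big).$$
Denote by $\bar h_e$ the same expression with incoming and outgoing messages exchanged. If $u_0=\infty$, then $\sum h_e=\sum\bar h_e=1$. Otherwise, put $w_e=\ell_e\min(u_e,k\tilde u_e)$. Then
$$h_e=\frac{w_e}{w_e+\min\big(\sum_{f\ne e}\ell_fu_f,\ k\sum_{f\ne e}\ell_f\tilde u_f\big)}\le\frac{w_e}{\sum_fw_f}.\tag{2.3}$$
Thus $\sum h_e\le1$. The same computation with maxima gives $\sum\bar h_e\ge1$. By (2.2), equality holds in (2.3) almost surely.

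For $e=0$, equality means that the differences $B_i-k\tilde B_i$ do not take both signs. Consequently, either $B\le k\tilde B$ almost surely or $B\ge k\tilde B$ almost surely. As $k$ is arbitrary, $B=k\tilde B$ for one constant $k$, and so $S=k\tilde S$. But then $B=k\tilde S/(\ell'+k^2\tilde S\tilde S')$, which forces $k=1$. ∎

### 2.3 Existence and continuity

The next lemma is our first use of the cosine weight.

**Lemma 2.3.** *Let $\rho_k\to\rho$ weakly, where $\rho$ has $b>1$. Let $S_k$ be non-zero random variables such that, with weights of law $\rho_k$,*
$$g_k(x)\ge\mathbf E[\ell^{-1}(1-e^{-x\ell B_k})]\quad\text{for all }x>0.$$
*Then $S_k$ does not tend to $0$ in probability.*

*Proof.* Choose a compact interval $J\subset(0,\infty)$, whose endpoints are not atoms of $\rho$, with $b_J:=\int_J\ell^{-1/2}\rho(d\ell)>1$. Let $R=\log(\max J/\min J)$. Choose $t>0$ with $tR<\pi/2$ and $b_J^2\cos(tR)>1$.

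Suppose that $S_k\to0$. Then $v_k:=1-e^{-g_k}\sim g_k$ locally uniformly. As $S'\to0$, the ratio
$$(1-e^{-x\ell B})/(1-e^{-x\ell S/\ell'})$$
tends to $1$, uniformly in $S>0$, in $\ell,\ell'\in J$ and in $x$ in compact subsets of $(0,\infty)$. To see this, distinguish whether $S\le S'^{-1/2}$ or not. The positive continuous function $V_k(y)=e^{-y/2}v_k(e^y)$ therefore satisfies, uniformly for $|y|\le\pi/2t$,
$$V_k(y)\ge(1-o(1))\,\mathbf E\big[(\ell\ell')^{-1/2}\,V_k\big(y+\log(\ell/\ell')\big);\ \ell,\ell'\in J\big].\tag{2.4}$$

The function $V_k(y)/\cos(ty)$ attains its minimum $A_k>0$ over $|y|<\pi/2t$ at some point $y_k$. We have $V_k(y)\ge A_k\cos(ty)$ for all $|y|\le\pi/2t+R$. Insert this in (2.4) at $y_k$. The sine terms cancel by the symmetry between $\ell$ and $\ell'$, and we obtain $1\ge(1-o(1))\,b_J^2\cos(tR)$. This is a contradiction. ∎

**Proposition 2.4.**

1. *The first assertion of Theorem 1.1 holds.*
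2. *Let $\rho_k\to\rho$ and $z_k\to0$. Let $S_k$ solve $(\mathrm C_{z_k})$ for $\rho_k$, with $S_k=S(\rho_k)$ if $z_k=0$, and suppose that $\sup_k\mathbf ES_k<\infty$. Then $S_k\to S(\rho)$ in law. The corresponding pairs $(\sum\ell_iB_i,\sum\ell_i^2B_i^2)$ converge in law as well.*

*Proof.* 1. By Lemmas 2.1 and 2.2, it remains to construct a non-zero solution when $b>1$. For $z>0$, map the law of $S$ to the infinitely divisible law with Laplace exponent
$$zx+\mathbf E[\ell^{-1}S(1-e^{-x\ell/S})].$$
This is a continuous map of the compact convex set of laws on $[z,\infty)$ with mean at most $1+z$ into itself. A fixed point satisfies
$$\mathbf E[Se^{-xS}]=z\,\mathbf E[e^{-xS}]+\mathbf E[e^{-x(S'+\ell/S)}].\tag{2.5}$$
Hence $\mathbf E[Sf(1/S)]\ge\mathbf E[f(B)]$ for all $f\ge0$, so the hypothesis of Lemma 2.3 holds. As $z\to0$ we obtain a non-zero limit point. Passing to the limit in (2.5) for $x>0$ shows that it solves (1.2).

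2. The sequence is tight, and $B_k$ converges in law along every subsequence along which $S_k$ does. The points $\ell_i<\delta$ contribute at most $C\rho_k((0,\delta))$ to the mean of $\sum\ell_iB_i$. The other points form a finite Poisson process, which converges if $\delta$ is not an atom of $\rho$. Hence both sums converge, and every limit point solves $(\mathrm C_0)$.

If $b\le1$, the limit point is zero by Lemma 2.2. If $b>1$, the same inequality holds for $\rho_k$ with $k$ large, by Fatou's lemma. Then $S_k$ is non-zero, and Lemmas 2.3 and 2.2 identify the limit point as $S(\rho)$. ∎

## 3 Proof of Theorem 1.1

### 3.1 Partial matchings

For $z\ge0$, let
$$\Xi_z=\sum_Mz^{2(n-|M|)}\prod_{e\in M}\ell_e,$$
where the sum runs over all matchings, perfect or not. Let $p_e^z$ be the edge marginals of the associated probability measure, so that $p_e^0=p_e$.

For $\kappa\in[\frac12,1]$, the *$\kappa$-model* is obtained by setting each unplanted weight to zero, independently with probability $1-\kappa$. We denote its expectation by $\mathbf E_\kappa$. Its posterior is still proportional to $\prod\ell_e$. After dividing the weights by $\kappa$ and $z$ by $\sqrt\kappa$, it is a model satisfying (H), with $\rho$ replaced by the law of $\ell/\kappa$. Set
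$$d_n(\kappa,z)=\frac1n\,\mathbf E_\kappa\sum_e(p_e-p_e^z)^2.$$
The following lemma is in the spirit of the area theorems of coding theory [10].

**Lemma 3.1.** *There is a numerical constant $C$ such that, for all $n$ and all $z>0$,*
$$\mathbf E_\kappa\Big[n-\sum_ep_e^z\Big]\le Czn\qquad\text{and}\qquad\int_{1/2}^1d_n(\kappa,z)\,d\kappa\le Cz.$$

*Proof.* Let $\mathbf E^\circ$ refer to the $\kappa$-model with no planted matching, in which the weights are independent with mean $\kappa/n$. The planted law of the weights has density $\Xi_0/\mathbf E^\circ\Xi_0$ with respect to it. Counting matchings by their size $n-k$, we get
$$\mathbf E_\kappa\frac{\Xi_z}{\Xi_0}\le\frac{\mathbf E^\circ\Xi_z}{\mathbf E^\circ\Xi_0}=\sum_k\binom nk\frac{(z^2n/\kappa)^k}{k!}\le e^{2zn/\sqrt\kappa}.$$
By Jensen's inequality,
$$0\le f(\kappa):=\mathbf E_\kappa\log(\Xi_z/\Xi_0)\le3zn.\tag{3.1}$$
Jensen's inequality also gives $(n-\sum p_e^z)\log4\le\log(\Xi_{2z}/\Xi_z)\le\log(\Xi_{2z}/\Xi_0)$. Together with (3.1), this proves the first bound.

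The function $f$ is a polynomial in $\kappa$, with finite coefficients by (3.1). Setting $\ell_e$ to zero multiplies $\Xi_z$ by $1-p_e^z$. Russo's formula, followed by conditioning on the weights, gives
$$\kappa f'(\kappa)=\mathbf E_\kappa\sum_{e\notin M^*}\log\frac{1-p_e}{1-p_e^z}=\mathbf E_\kappa\sum_e(1-p_e)\log\frac{1-p_e}{1-p_e^z}.$$
For $v\in[0,1]$ and $w\in(0,1]$ we have $v\log(v/w)\ge v-w+(v-w)^2/2$. Since $\sum p_e=n$, the first bound yields
$$\kappa f'(\kappa)\ge\tfrac n2\,d_n(\kappa,z)-Czn.$$
Dividing by $\kappa$, integrating and using (3.1) finishes the proof. ∎

### 3.2 The local limit

Fix a vertex $o$ and let $e_0$ be its planted edge. The next proof follows a standard argument for partial matchings, see [8] and [4].

**Lemma 3.2.** *Let $z>0$. There is a solution $S_z$ of $(\mathrm C_z)$ with $\mathbf ES_z\le z+C$ and the following property. In the associated star, put $q_e=\ell_eu_e/(z+\sum_f\ell_fu_f)$. Then, in law as $n\to\infty$,*
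$$\Big(p^z_{e_0},\ \sum_{e\ni o}p_e^z,\ \sum_{e\ni o}(p_e^z)^2\Big)\longrightarrow\Big(q_0,\ \sum_eq_e,\ \sum_eq_e^2\Big).$$

*Proof.* Consider the following random tree. Every vertex has children attached by unplanted edges, whose weights form a Poisson process of intensity $\Lambda$. The root, and every vertex reached by an unplanted edge, has one more child, attached by a planted edge with weight of law $\rho$. The total weight at each vertex is finite.

Starting from $u^-=0$ and $u^+=1/z$, iterate
$$u_v^\pm=\Big(z+\sum_{w\text{ child of }v}\ell_{vw}u_w^\mp\Big)^{-1}.$$
The iterates converge monotonically to a solution with $u^-\le u^+$. Apply (2.2) at the root, with $h=H(\ell_eu_e^-u_e^{*+})$. This gives
$$\mathbf E\frac{\sum\ell_eu_e^-}{z+\sum\ell_eu_e^-}=\mathbf E\frac{\sum\ell_eu_e^+}{z+\sum\ell_eu_e^+}.$$
Hence $u^-=u^+=:u$. The value of $1/u$ at a vertex reached by a planted edge solves $(\mathrm C_z)$. We call it $S_z$.

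For a finite weighted graph $G$, define $\Xi_z(G)$ with one factor $z$ per unmatched vertex, and let $u(G,v)=\Xi_z(G-v)/\Xi_z(G)\in(0,1/z]$. Decomposing according to the partner of $v$ gives
$$u(G,v)=\Big(z+\sum_w\ell_{vw}u(G-v,w)\Big)^{-1},\qquad p^z_{vw}=\ell_{vw}\,u(G,v)\,u(G-v,w).$$

Let $\delta>0$ not be an atom of $\rho$. Call an edge *heavy* if it is planted or has weight at least $\delta$. The heavy edges form a sparse random bipartite graph together with $M^*$. The ball of radius $k$ around $o$ in this graph converges in law to the corresponding ball in the heavy part of the tree. Given the heavy edges, the expected total weight of the other edges at a vertex is at most $\rho((0,\delta))+o(1)$.

Now expand the recursion to depth $k$ along the heavy edges, and bound all remaining messages by $0$ and $1/z$. Letting $n\to\infty$, then $\delta\to0$, then $k\to\infty$, the two bounds tend to $u^-$ and $u^+$. This proves the convergence.

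Finally, $1-\sum q_e$ has the law of $zB$. Hence $\mathbf EB\le C$ by Lemma 3.1. ∎

### 3.3 End of the proof

Define the mean square error
$$r_n(\kappa,z)=\frac1n\mathbf E_\kappa\sum_e(\mathbf 1_{e\in M^*}-p_e^z)^2=1-2\,\mathbf E_\kappa p^z_{e_0}+\mathbf E_\kappa\sum_{e\ni o}(p_e^z)^2.$$
By orthogonality, $r_n(\kappa,z)=r_n(\kappa,0)+d_n(\kappa,z)$. By Lemma 3.2 and Proposition 2.4, the limit
$$r(\kappa)=\lim_{z\downarrow0}\lim_{n\to\infty}r_n(\kappa,z)$$
exists and is continuous in $\kappa$.

Edges of weight zero are never planted. One can therefore simulate the original model from the weights of the $\kappa$-model, by independently giving new weights to some of these edges. It follows that $r_n(1,0)\ge r_n(\kappa,0)$, and so
$$d_n(1,z)\le r_n(1,z)-r_n(\kappa,z)+d_n(\kappa,z).$$
Average this over $\kappa\in[1-\delta,1]$, and let $n\to\infty$, then $z\to0$, then $\delta\to0$. Lemma 3.1 and the continuity of $r$ give
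$$\lim_{z\downarrow0}\limsup_{n\to\infty}d_n(1,z)=0.$$

We have $\mathbf E(p_{e_0}-p_{e_0}^z)^2\le d_n(1,z)$. Moreover, $q_0$ has the law of $\ell/(\ell+S_zS_z')$. By Lemma 3.2 and Proposition 2.4, $p_{e_0}$ thus converges in law to $\ell/(\ell+SS')$. Finally,
$$\mathcal E_n=\frac1n\mathbf E\sum_ep_e\min\Big(1,\frac{1-p_e}{p_e}\Big)=\mathbf E\min\Big(1,\frac{1-p_{e_0}}{p_{e_0}}\Big)\longrightarrow\mathcal E(\rho).\qquad∎$$

## 4 Proof of Theorem 1.2

In this section $\ell=\ell_c/(1+\varepsilon)$ and $S=S(\rho^\varepsilon)$. Constants depend only on the law of $\ell_c$. Until Section 4.4 we assume that $\ell_c$ is not constant.

### 4.1 The boundary of the interval

Fix $\frac13<\beta<\alpha<\frac12$ with $\mathbf E[\ell_c^{\beta-1}]<\infty$. Put
$$L(s)=\mathbf E[\ell^{-s}],\qquad m(s)=\mathbf E[S^s;S>0],\qquad\theta=m(\alpha)^{1/\alpha}.$$
By Proposition 2.4, $S\to0$ in law as $\varepsilon\to0$. Since $\mathbf ES\le1$, we have $\theta\to0$. We will see that $\theta$ is the typical size of $S$.

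From $(\mathrm C_0)$ and the inequalities $1-e^{-v}\le v^\beta$ and $B\le S/\ell'$, we get
$$g(x/\theta)\le L(1-\beta)L(\beta)\,m(\beta)(x/\theta)^\beta\le Cx^\beta.$$
Since $0\le N(v)\le\min(v,v^2)$, it follows that
$$N(g(x/\theta))\le C\min(x^\beta,x^{2\beta}).\tag{4.1}$$
The functions
$$\Delta_\varepsilon(s)=\frac{s}{\Gamma(1-s)}\int_0^\infty N(g(x/\theta))\,x^{-s-1}\,dx$$
are therefore analytic in $\beta<\operatorname{Re}s<2\beta$ and locally bounded there, uniformly in $\varepsilon$.

Recall that $v^s=\frac s{\Gamma(1-s)}\int_0^\infty(1-e^{-xv})x^{-s-1}dx$. Apply this to both terms of $N(g)=g-(1-e^{-g})$, using $(\mathrm C_0)$ for the first. Since $\mathbf E[B^s]=m(1-s)$ by (2.1), we obtain
$$m(s)=L(1-s)\,m(1-s)-\theta^s\Delta_\varepsilon(s),\qquad\alpha\le\operatorname{Re}s\le1-\alpha.\tag{4.2}$$
Identities of this kind were used by Berestycki, Brunet and Derrida [3] to locate FKPP fronts.

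**Lemma 4.1.** *Every sequence $\varepsilon\to0$ has a subsequence along which $g(\cdot/\theta)$ converges to a positive non-decreasing solution $\psi$ of (1.3) with $\psi(0+)=0$. Along it, $\Delta_\varepsilon(s)\to sI(s)/\Gamma(1-s)$ locally uniformly. In particular, $\Delta_\varepsilon(\frac12)\ge c$ for small $\varepsilon$.*

*Proof.* Since $\mathbf E(S/\theta)^\alpha=1$, we may assume that $S/\theta$ converges in law to some $W$. Then $B/\theta\to W/\ell_c'$ in law. In the formula $(\mathrm C_0)$ for $g(x/\theta)$, the integrand is at most $\ell^{\beta-1}(xB/\theta)^\beta$, which is uniformly integrable. Hence $\psi(x)=-\log\mathbf Ee^{-xW}$ solves (1.3). The convergence of $\Delta_\varepsilon$ follows from (4.1).

Using (4.2) at $\alpha$ and at $1-\alpha$ gives
$$L(\alpha)L(1-\alpha)-1=\Delta_\varepsilon(\alpha)+\theta^{1-2\alpha}L(1-\alpha)\Delta_\varepsilon(1-\alpha).$$
The left-hand side has a positive limit, by the strict Cauchy–Schwarz inequality. The last term tends to zero. Thus $I(\alpha)>0$, so $W$ is non-zero and $\psi$ is positive. ∎

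To identify $\psi$ we use the following case of the main theorem of Alsmeyer, Biggins and Meiners [1].

**Fact 4.2.** *Let $(T_i)$ be a finite or countable random family of positive numbers, not almost surely contained in a set $e^{h\mathbf Z}$. Suppose that $\mathbf E\sum T_i^s$ equals $1$ at $s=\frac12$, exceeds $1$ on $[0,\frac12)$ and is finite at some point of $[0,\frac12)$. Consider the non-increasing solutions $f:(0,\infty)\to(0,1)$ of $f(x)=\mathbf E\prod f(xT_i)$ with $f(0+)=1$. Any two of them differ by a dilation of $x$.*

Take $T_i=\ell_i/\ell_i'$ at $\varepsilon=0$, where the $\ell_i'$ are independent copies of $\ell_c$. Then $\mathbf E\sum T_i^s=\mathbf E[\ell_c^{s-1}]\,\mathbf E[\ell_c^{-s}]$, and the equation for $f=e^{-\psi}$ is (1.3). In the non-lattice case, $K$ is therefore the same for all solutions. Using $\Gamma(\frac12)=\sqrt\pi$ and $\Gamma'(\frac12)/\Gamma(\frac12)=-\gamma-2\log2$, we conclude that in this case
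$$K_\varepsilon:=\Delta_\varepsilon(\tfrac12)^2\exp\big(-\Delta_\varepsilon'(\tfrac12)/\Delta_\varepsilon(\tfrac12)\big)\longrightarrow\frac{Ke^{\gamma-2}}\pi.\tag{4.3}$$
In the lattice case we still have $K_\varepsilon\asymp1$.

### 4.2 The position of the barrier

Fix a small $t_0>0$. For $|t|\le t_0$, write $L(\frac12-it)=q(t)e^{i\omega(t)}$, where
$$q(t)=\sqrt{1+\varepsilon}\;e^{-\sigma^2t^2/2+O(t^4)},\qquad\omega(t)=(\mu-\log(1+\varepsilon))\,t+O(t^3).$$
The equation $q(t)=1$ has a unique root $t_*\in(0,t_0)$, and
$$t_*=\frac{\sqrt\varepsilon}\sigma(1+O(\varepsilon)),\qquad q'(t_*)\sim-\frac\varepsilon{t_*}.$$
We define the position $a$ of the barrier and the boundary loss $D$ by
$$a=\log\frac1\theta-\frac{\Delta_\varepsilon'(\frac12)}{\Delta_\varepsilon(\frac12)}+\frac{\omega'(0)}2,\qquad D=\sqrt\theta\,\Delta_\varepsilon(\tfrac12).$$
Then $a\to\infty$ and
$$D^2=K_\varepsilon\,e^{\omega'(0)/2}\,e^{-a}.\tag{4.4}$$

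Put $\tilde m(t)=e^{-i\omega(t)/2}m(\frac12+it)$. On the line $\operatorname{Re}s=\frac12$, equation (4.2) becomes
$$\tilde m(t)=q(t)\,\overline{\tilde m(t)}-De^{-iat}R(t).\tag{4.5}$$
Here $R(0)=1$ and $R'(0)=0$ by the choice of $D$ and $a$, and $|R''|\le C$ by Lemma 4.1. The real part of $\tilde m$ is the weighted population
$$Z(t)=\mathbf E\big[\sqrt S\cos\big(t\log S-\omega(t)/2\big);\,S>0\big].$$
Taking real and imaginary parts in (4.5) gives
$$(q(t)-1)Z(t)=D\operatorname{Re}\big(e^{-iat}R(t)\big),\qquad|\operatorname{Im}\tilde m(t)|\le CD.\tag{4.6}$$

**Proposition 4.3.** *We have $a=\dfrac{\pi\sigma}{2\sqrt\varepsilon}+O(\sqrt\varepsilon)$.*

*Proof.* At $t=t_*$, equation (4.6) gives $\cos(at_*)=O(\varepsilon)$. We must show that $at_*$ is close to the first zero of the cosine.

At $t=0$, equation (4.6) gives $Z(0)\sim2D/\varepsilon$. Differentiating (4.6) at $t_*$, we find
$$q'(t_*)Z(t_*)=-D\big(a\sin(at_*)+O(t_*+at_*^2)\big).$$
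Now $|\sin(at_*)|\to1$ and $|Z(t_*)|\le Z(0)$. Hence $0<at_*\le2+o(1)$. Since $2<3\pi/2$, we get $at_*=\pi/2+O(\varepsilon)$, which is the statement. ∎

**Corollary 4.4.** *For every real $\tau\ne\pm1$,*
$$\frac{\varepsilon}{2D}\,\tilde m(\tau t_*)\longrightarrow\frac{\cos(\pi\tau/2)}{1-\tau^2}.$$
*For $|\tau|\le t_0/t_*$, the left-hand side is bounded in modulus by $C/(1+\tau^2)$.*

*Proof.* The limit follows from (4.6), Proposition 4.3 and $q(\tau t_*)-1\sim\varepsilon(1-\tau^2)/2$. For $|\tau|\le2$, the bound follows from $|\tilde m|\le Z(0)$. For $2t_*\le|t|\le t_0$, it follows from (4.6) and $1-q(t)\ge ct^2$. ∎

The limit is the Fourier transform of $\frac12\cos x$ on $(-\pi/2,\pi/2)$, which is the profile announced in Section 1.1. By Parseval's identity, its square has integral $\pi^2/4$.

### 4.3 The error

Let $U=SS'/\ell$. Suppose that $k(y)=\frac1{2\pi}\int\hat k(t)e^{ity}dt$, with $\hat k$ continuous and integrable. By Fubini's theorem,
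$$\mathbf E\big[\sqrt U\,k(\log U);\,U>0\big]=\frac1{2\pi}\int\hat k(t)\,L(\tfrac12+it)\,m(\tfrac12+it)^2\,dt.\tag{4.7}$$
For $|t|\le t_0$ the integrand equals $\hat k\,q\,\tilde m^2$. Set $A=D^2\varepsilon^{-3/2}$. By Corollary 4.4 and dominated convergence, this range contributes
$$\Big(\frac{\pi\hat k(0)}{2\sigma}+o(1)\Big)A.\tag{4.8}$$
Likewise, $\int_{-t_0}^{t_0}|m(\frac12+it)|^2dt\le CA$.

The function $|m(\frac12+it)|^2$ is the Fourier transform of a positive measure, and $(1-|t|/t_0)_+$ has a non-negative Fourier transform. Hence, for every real $v$,
$$\int\Big(1-\frac{|t|}{t_0}\Big)_+\big|m(\tfrac12+i(v+t))\big|^2dt\le\int\Big(1-\frac{|t|}{t_0}\Big)_+\big|m(\tfrac12+it)\big|^2dt\le CA.\tag{4.9}$$

Take $k(y)=e^{-|y|/2}$, so that $\hat k(t)=(\frac14+t^2)^{-1}$. The left-hand side of (4.7) is then $\mathcal E(\rho^\varepsilon)$. By (4.9), it is at most $CA$, and for $T\ge1$ the range $|t|>T$ contributes at most $CA/T$.

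**The non-lattice case.** For $t_0\le|t|\le T$ and small $\varepsilon$, the modulus $|L(\frac12-it)|$ stays below a constant smaller than $1$. Equation (4.2) then gives $|m(\frac12+it)|\le C_TD$, so this range contributes $o(A)$. Letting $\varepsilon\to0$ and then $T\to\infty$, we obtain from (4.8)
$$\mathcal E(\rho^\varepsilon)\sim\frac{2\pi}\sigma\,D^2\varepsilon^{-3/2}.$$
With (4.3), (4.4) and Proposition 4.3, this proves the second part of the theorem.

**The general case.** Only the lower bound is missing. Take
$$k(y)=(y_0^2-y^2)\big(\sin(t_0y/4)/y\big)^4.$$
Then $\hat k$ is supported in $[-t_0,t_0]$, and $\hat k(0)>0$ if $y_0$ is large. Since $k\le0$ outside $[-y_0,y_0]$, we have $k(y)\le Ce^{-|y|/2}$. Equations (4.7) and (4.8) give $\mathcal E(\rho^\varepsilon)\ge cA$. With (4.4) and Proposition 4.3, this proves the first part.

### 4.4 Constant weights

Now let $\ell=1/d$, with $d=1+\varepsilon$. The probability $r=\mathbf P(S>0)$ solves $r=1-e^{-dr}$, so $r\sim2\varepsilon$. Let $\tilde S$ be $S$ conditioned to be positive, and put $\tilde U=d\tilde S\tilde S'$. By Lemma 2.1, $\mathbf E\tilde S=1$. Since $\mathcal E(\rho^\varepsilon)=r^2\,\mathbf E\min(1,\tilde U)$, it suffices to bound this last expectation from below.

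By $(\mathrm C_0)$, the variable $\tilde S$ has the law of $\sum_{i\le\nu}X_i$. Here $X_i=\tilde S_i/(1+d\tilde S_iS_i')$, and $\nu$ is Poisson of mean $dr$, conditioned to be positive. We write
$$\log\sum_iX_i-\log\tilde S_1=\log\Big(\sum_iX_i/X_1\Big)-\log(1+d\tilde S_1S_1').$$
The left-hand side is a difference of two variables with the same law, and its negative part is integrable. Truncating both variables and using monotone convergence shows that its mean is zero. Therefore
$$r\,\mathbf E\log(1+\tilde U)=\mathbf E\log\Big(\sum_iX_i/X_1\Big)\ge\frac{\log2}2\,\mathbf P(\nu\ge2)\ge cr.$$
Finally, $\log(1+v)\le\sqrt{v\min(1,v)}$ and $\mathbf E\tilde U=d$. The Cauchy–Schwarz inequality gives $\mathbf E\min(1,\tilde U)\ge c$. This completes the proof of Theorem 1.2. ∎

## 5 Proof of Theorem 1.3

Here $\ell_c$ is uniform on $(0,4)$, so that $\sigma=2$, $\mu=\log4-2$ and $\varepsilon=4/\lambda-1$. Theorem 1.2 gives
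$$\mathcal E(\lambda)\sim16Ke^{\gamma-3}\,(4-\lambda)^{-3/2}e^{-2\pi/\sqrt{4-\lambda}}.\tag{5.1}$$
For the maximum likelihood estimator we start from the main result of [11], written in the variable $y=\lambda x$. For a function $F$, put $\check F(y)=F(-y)$.

**Fact 5.1.** *Let $\lambda<4$. There is a continuously differentiable distribution function $F$ on $\mathbf R$ such that, with $V(y)=\int_0^\infty e^{-v}F(y+v)\,dv$,*
$$\lambda F'=(1-F)(1-\check F)V\qquad\text{and}\qquad\mathcal E^{\rm ML}(\lambda)=\frac4\lambda\int_0^\infty(1-F)(1-\check F)\,V\check V\,dy.$$

These equations imply $0<F<V<1$ and $V'=V-F$. As observed in [11], the function $F\check V+\check FV-V\check V$ has zero derivative, and it vanishes at infinity. Hence $w=F/V-\frac12$ is odd. Moreover, $w<\frac12=w(\infty)$.

Set $t=\sqrt{1/\lambda-1/4}=\sqrt\varepsilon/2$ and $\delta=F(0)$, so that $V(0)=2\delta$. We have
$$w'=t^2+w^2-(F+\check F-F\check F)/\lambda,\qquad V'=(\tfrac12-w)V,\qquad(V\check V)'=-2wV\check V.$$
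For $y\ge0$, the first equation gives
$$t^2+w^2-2F/\lambda\le w'\le t^2+w^2-F/\lambda.\tag{5.2}$$
In this section, the barrier $a$ is defined by $F(a)=\frac12$.

**The interior of the interval.** We claim that
$$F\le\lambda(t^2+w_+^2)\quad\text{on }[0,\infty).\tag{5.3}$$
If this failed at a point $y$, then by (5.2) and the monotonicity of $F$, the function $w$ could never again exceed $w_+(y)<\frac12$. This contradicts $w(\infty)=\frac12$.

By (5.2), $w(y)\le t\tan(ty)$ for $0\le y<\pi/2t$. With (5.3), this gives $a\ge(1-o(1))\pi/2t$. On $[0,a]$ we have $F'\ge F/16$, whence
$$F(y)\le e^{-(a-y)/16}.\tag{5.4}$$
In particular, $F=o(t^2)$ on $[0,a-t^{-1/2}]$. On this interval, (5.2) gives $w(y)\ge t_1\tan(t_1y)$ for some $t_1\sim t$. Since $w<\frac12$, we conclude that $at\to\pi/2$.

We also have $w\ge0$ on $[0,\infty)$. Indeed, $w/t\to\infty$ at the point $a-t^{-1/2}$. From there, $w$ increases as long as $F\le\lambda t^2$, by (5.2), and afterwards it is positive by (5.3).

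It follows that $V\check V\le4\delta^2$, and that $V\check V\sim4\delta^2\cos^2(ty)$ when $ty$ stays in a compact subset of $[0,\pi/2)$. Beyond $a$, the function $1-F$ decays exponentially at rate at least $1/16$. Fact 5.1 therefore yields
$$\mathcal E^{\rm ML}(\lambda)\sim\pi\delta^2/t.\tag{5.5}$$

**The boundary.** For a large constant $C$ we have $w\le\frac16$ on $[0,a-C]$. Otherwise, (5.2) and (5.4) would give $w'\ge w^2/2$ for long enough for $w$ to exceed $\frac12$. Hence $V'\ge V/3$ on this interval, and
$$F(y)\le V(y)\le Ce^{(y-a)/3}\quad\text{for all }y\ge0.\tag{5.6}$$

Let $\varphi=-\log(1-F)$, so that $\varphi'=(1-\check F)V/\lambda$. The functions $\varphi(a+\cdot)$ are uniformly Lipschitz. Any limit point $\varphi_c$ vanishes at $-\infty$, equals $\log2$ at $0$ and satisfies
$$4\varphi_c'(y)=\int_0^\infty e^{-v}\big(1-e^{-\varphi_c(y+v)}\big)\,dv.$$
After integration, this is equation (1.3) for $\psi(x)=\varphi_c(\log x)$. We argue along a convergent subsequence, which suffices because $K$ does not depend on it. By (5.6) and dominated convergence,
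$$I_\lambda(s):=\int_0^\infty N(\varphi(y))\,e^{-s(y-a)}\,dy\longrightarrow I(s),$$
locally uniformly in $0<\operatorname{Re}s<\frac23$.

**The position of the barrier.** Let $s=\frac12+it$, so that $s(1-s)=1/\lambda$. Since $V'=V-\varphi+N(\varphi)$, we have
$$\big(e^{-sy}(\varphi-sV)\big)'=-e^{-sy}\big(sN(\varphi)+\check FV/\lambda\big).$$
Integrate over $[0,\infty)$. We have $\varphi(0)-sV(0)=-2it\delta+O(\delta^2)$. By (5.6) and $\check F\le\delta$, both $\delta^2$ and the integral of the term containing $\check FV$ are $O(\delta e^{-a/3})$. Thus
$$s\,e^{-sa}I_\lambda(s)=-2it\delta\,(1+o(t)).$$
Comparing moduli and arguments, and recalling that $at\to\pi/2$, we get
$$\delta\sim\frac{I(\frac12)}{4t}\,e^{-a/2},\qquad a=\frac\pi{2t}+2+\frac{I'(\frac12)}{I(\frac12)}+o(1).$$
Inserting this in (5.5) gives
$$\mathcal E^{\rm ML}(\lambda)\sim\frac{\pi K}{16e^2t^3}\,e^{-\pi/2t}.$$
Since $t\sim\sqrt{4-\lambda}/4$ and $\pi/2t=2\pi/\sqrt{4-\lambda}+o(1)$, this is the first statement of the theorem. The second follows from (5.1). ∎

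## 6 Open problems

We have treated the maximum likelihood estimator only for exponential weights. For other weights, Theorem 1.2 gives a lower bound on its error, and we do not know whether this bound has the right order. For lattice weights, we do not know whether the prefactor in Theorem 1.2 converges. Finally, we let $n\to\infty$ before $\varepsilon\to0$. The regime where $\varepsilon$ is of order $\log^{-2}n$ requires other arguments.

## References

[1] G. Alsmeyer, J. D. Biggins, M. Meiners. The functional equation of the smoothing transform. *Ann. Probab.* 40, 2012.

[2] J. Berestycki, N. Berestycki, J. Schweinsberg. The genealogy of branching Brownian motion with absorption. *Ann. Probab.* 41, 2013.

[3] J. Berestycki, É. Brunet, B. Derrida. A new approach to computing the asymptotics of the position of Fisher-KPP fronts. *EPL* 122, 2018.

[4] C. Bordenave, M. Lelarge, J. Salez. Matchings on infinite graphs. *Probab. Theory Related Fields* 157, 2013.

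[5] É. Brunet, B. Derrida. Shift in the velocity of a front due to a cutoff. *Phys. Rev. E* 56, 1997.

[6] M. Chertkov, L. Kroc, F. Krzakala, M. Vergassola, L. Zdeborová. Inference in particle tracking experiments by passing messages between images. *Proc. Natl. Acad. Sci. USA* 107, 2010.

[7] J. Ding, Y. Wu, J. Xu, D. Yang. The planted matching problem: sharp threshold and infinite-order phase transition. *Probab. Theory Related Fields* 187, 2023.

[8] O. J. Heilmann, E. H. Lieb. Theory of monomer-dimer systems. *Comm. Math. Phys.* 25, 1972.

[9] P. Maillard. *Branching Brownian motion with selection.* PhD thesis, Université Pierre et Marie Curie, 2012. arXiv:1210.3500.

[10] C. Méasson, A. Montanari, T. Richardson, R. Urbanke. The generalized area theorem and some of its consequences. *IEEE Trans. Inform. Theory* 55, 2009.

[11] M. Moharrami, C. Moore, J. Xu. The planted matching problem: phase transitions and exact results. *Ann. Appl. Probab.* 31, 2021.

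[12] G. Semerjian, G. Sicuro, L. Zdeborová. Recovery thresholds in the sparse planted matching problem. *Phys. Rev. E* 102, 2020.
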